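\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\kch}{\mathbin{\lrcorner}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title[Monge--Amp\`ere equations]{Normal forms and differential invariants of hyperbolic Monge--Amp\`ere equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Germs of hyperbolic Monge--Amp\`ere equations with at least one generic characteristic distribution are classified up to contact transformations, in both the smooth and the analytic category. The normal form contains three functions of five variables and is unique up to a linear action of a three-dimensional group. It yields a complete system of independent differential invariants of every order.
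\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to pass from the equivalence problem for generic hyperbolic Monge--Amp\`ere equations in two independent variables to their classification. A solution of the first problem compares two given equations. A solution of the second lists the equivalence classes and tells which values the invariants can take.

The problem was posed by Lie; see \cite{LRC,KLR} for its history. Marvan, Vinogradov and Yumaguzhin \cite{MVY} showed by computer algebra that there are $2$ independent scalar invariants of order at most two and $29$ of order at most three. They solved the equivalence problem when both characteristic distributions have growth $(2,3,5)$, several further inequalities hold, and five invariants are functionally independent on the equation. The last assumption excludes all equations with an infinitesimal symmetry. Solutions by means of $e$-structures, under other genericity assumptions, are due to Kruglikov \cite{Kr} and Kushner \cite{Ku,KLR}. Symplectic equations are treated in \cite{DV}, parabolic ones in \cite{CV}, and special hyperbolic classes in \cite{BGG,Hu}. General theory \cite{KL} gives finite generation of the invariants and rationality of their Poincar\'e function. To our knowledge, neither a list of the generic equivalence classes nor an independent system of invariants of all orders has been given.

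We obtain both. First we show that \emph{every} hyperbolic equation can locally be brought to the form
\begin{multline}\label{PDE}
2z_{xy}+(yP_p+xQ_q+xyR)(z_{xx}z_{yy}-z_{xy}^2)+(xQ_y-qP_p-xqR)z_{xx}\\
+(yP_x-pQ_q-ypR)z_{yy}+pqR-qP_x-pQ_y=0 .
\end{multline}
Here $p=z_x$, $q=z_y$, and $P,Q,R$ are functions of $x,p,y,q$ and $w=z-\frac12(xp+yq)$ that vanish on certain coordinate subspaces (Theorem~\ref{pre}). If just one characteristic distribution has growth $(2,3,5)$, two more linear conditions can be imposed on $Q$. The form \eqref{PDE} is then unique up to a linear action of the group $SL_2^\pm$ of real $2\times2$ matrices with determinant $\pm1$, and $P,Q,R$ are otherwise arbitrary (Theorem~\ref{main}). This is the main result. None of the other assumptions of \cite{MVY} is needed, so equations with symmetries are included. The normal form also classifies $k$-jets for every $k\ge2$ (Theorem~\ref{jets}). In particular, the numbers of independent invariants are $2,29,115,307,\dots$, and they are found here without a computer.

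The idea of making a normal form convergent by building it from distinguished curves is that of Chern and Moser \cite{CM}. For the use of its Taylor coefficients as invariants see \cite{OSV}. The closest result we know is Zhitomirskii's exact normal form for $(2,5)$-distributions \cite{Zh}, which is formal. Our charts are swept out by solutions of Goursat problems, and this is why the classification holds for $C^\infty$ equations as well.

When neither characteristic distribution has growth $(2,3,5)$, the form \eqref{PDE} still exists, but it depends on functional choices. We do not classify those equations.

\section{Preliminaries}

All objects are germs. The word ``smooth'' may be read throughout as $C^\infty$ or as real analytic. The chart obtained in either category belongs to that category.

\subsection{The contact structure}
Let $M=J^1(\R^2,\R)$, with contact form $\theta=dz-p\,dx-q\,dy$ and Cartan distribution $\C=\ker\theta$. We use the coordinates
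$$
u=(u^1,u^2)=(x,p),\quad v=(v^1,v^2)=(y,q),\quad w=z-\tfrac12(xp+yq),
$$
and partial derivatives refer to them. Put
\begin{gather*}
\xi=x\,dp-p\,dx,\quad \eta=y\,dq-q\,dy,\quad \omega_1=dx\wedge dp,\quad\omega_2=dy\wedge dq,\\
E_1=x\partial_x+p\partial_p,\qquad E_2=y\partial_y+q\partial_q .
\end{gather*}
Then $\theta=dw+\frac12\xi+\frac12\eta$, $d\theta=\omega_1+\omega_2$, $E_1\kch\omega_1=\xi$ and $E_2\kch\omega_2=\eta$. By $d_u$ and $d_v$ we denote the partial differentials. A \emph{contact chart} at $m\in M$ is a contact transformation taking $m$ to the origin. The linear maps
\begin{equation}\label{G}
(u,v,w)\mapsto(g_1u,g_2v,\delta w),\qquad \det g_1=\det g_2=\delta\ne0,
\end{equation}
are contact. They form a $7$-dimensional group $G$.

We use three consequences of Hadamard's lemma. A combination of $du^1,du^2$ annihilated by $E_1$ is a smooth multiple of $\xi$. A vector function everywhere parallel to $u$ is a smooth multiple of $u$. The functions vanishing both on $\{u=0\}$ and on $\{v=0\}$ form the ideal $I$ generated by the products $u^iv^j$. The first two statements hold for $v$ as well.

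\subsection{Characteristic distributions}
We recall some facts from \cite[Sect.~3.2, 4.1]{MVY}. A hyperbolic Monge--Amp\`ere equation $\E$ is the same as a splitting $\C=\D^1\oplus\D^2$ into two planes that are skew-orthogonal with respect to $d\theta$. A Legendrian surface is a solution iff its tangent planes meet $\D^1$, or equivalently $\D^2$, in lines. The derived distributions of $\D^1$ and $\D^2$ have rank $3$. They intersect in a line field $\D^3$ transversal to $\C$, so that
$$
TM=\D^1\oplus\D^2\oplus\D^3,\qquad [\D^i,\D^i]\subset\D^i\oplus\D^3 .
$$
Let $\Pi_1,\Pi_2,\Pi_3$ be the projectors of this splitting, and let $T\in\D^3$ satisfy $\theta(T)=1$.

An equation is \emph{marked} if the order of $\D^1,\D^2$ is fixed. Equations are marked, and equivalences preserve the marking, unless we say otherwise. The operator and the bilinear form
$$
\square:\D^1\to\D^2,\quad \square X=\Pi_2[X,T],\qquad \Lambda(X,Y)=d\theta(Y,\square X),\quad Y\in\D^2,
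$$
are tensorial, and are invariant up to a factor. The operator is $\square_2^W$ of \cite{MVY}. We call $\E$ \emph{nondegenerate} if $\square$ is invertible, that is, if $\D^1$ has growth $(2,3,5)$. An equation that is generic in the sense of \cite{MVY} is nondegenerate for both markings.

Following Lychagin (see \cite{KLR}), we describe equations by $2$-forms taken modulo $\theta$, $d\theta$ and a factor. Suppose that $\D^1(0)$ and $\D^2(0)$ are close to the $u$-plane and the $v$-plane. Then $\E$ has a unique representative
\begin{equation}\label{Omega}
\Omega=\omega_1-\omega_2+U,\qquad U=\sum U_{ij}\,du^i\wedge dv^j .
\end{equation}
On the graph of a function $z(x,y)$ the condition $\Omega=0$ reads
$$
2z_{xy}+U_{22}(z_{xx}z_{yy}-z_{xy}^2)+U_{21}z_{xx}+U_{12}z_{yy}+U_{11}=0 .
$$
With $\kappa=\sqrt{1+\det U}$, the forms $\kappa\,d\theta-\Omega$ and $\kappa\,d\theta+\Omega$ are decomposable. Their kernels in $\C$ are $\D^1$ and $\D^2$, respectively. We identify $\E$ with $U$.

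\subsection{Nets}
Let $\Pi$ be a smooth field of projectors near $0\in\R^n$. A \emph{$\Pi$-net} is a $C^1$ map $\sigma:[0,1]^2\to\R^n$, with continuous $\sigma_{st}$, such that
$$
\Pi\sigma_s=\sigma_s,\qquad\Pi\sigma_t=0 .
$$
This notion does not depend on coordinates. An affine subspace $S$ is \emph{$\Pi$-invariant} if $\Pi$ preserves $T_mS$ for all $m\in S$. The next lemma is a version of the classical existence theorem for the Goursat problem.

\begin{lemma}\label{net}
Let $\gamma_1,\gamma_2:[0,1]\to\R^n$ be $C^1$-small curves with $\gamma_1(0)=\gamma_2(0)$, $\Pi\gamma_1'=\gamma_1'$ and $\Pi\gamma_2'=0$.
\begin{enumerate}
\item There is a unique $C^1$-small $\Pi$-net with $\sigma(s,0)=\gamma_1(s)$ and $\sigma(0,t)=\gamma_2(t)$.
\item If the data depend smoothly on parameters, so does $\sigma(1,1)$.
\item If both curves lie in a $\Pi$-invariant affine subspace, so does $\sigma$.
\end{enumerate}
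\end{lemma}

\begin{proof}
Write $\Pi_s,\Pi_t$ for the derivatives of $\Pi\circ\sigma$. Differentiating the two conditions on a net gives $(1-\Pi)\sigma_{st}=\Pi_t\sigma_s$ and $\Pi\sigma_{st}=-\Pi_s\sigma_t$. Hence
\begin{equation}\label{int}
\sigma(s,t)=\gamma_1(s)+\gamma_2(t)-\gamma_1(0)+\int_0^s\!\!\int_0^t(\Pi_t\sigma_s-\Pi_s\sigma_t).
\end{equation}
The integral is a smooth map of the Banach space $C^1([0,1]^2,\R^n)$ into itself, defined near $0$. It is quadratic in the first derivatives of $\sigma$, so its differential at $0$ vanishes. Thus \eqref{int} has a unique small solution. It is the limit of iterations, and it depends smoothly on the data by the implicit function theorem.

To see that this solution is a net, put $\mu_1=(1-\Pi)\sigma_s$ and $\mu_2=\Pi\sigma_t$. The identities $\Pi\,d\Pi=d\Pi\,(1-\Pi)$ and $(1-\Pi)\,d\Pi=d\Pi\,\Pi$ give
$$
\partial_t\mu_1=-\Pi_t\mu_1-\Pi_s\mu_2,\qquad \partial_s\mu_2=\Pi_t\mu_1+\Pi_s\mu_2 .
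$$
Since $\mu_1(s,0)=\mu_2(0,t)=0$, Gronwall's inequality shows that $\mu_1=\mu_2=0$.

Finally, if $\sigma$ takes values in a $\Pi$-invariant subspace $S$, the integrand in \eqref{int} is parallel to $S$. So the iterations stay in $S$.
\end{proof}

\section{Hyperbolic Monge--Amp\`ere equations}

In the first two subsections $\D^1(0)$ and $\D^2(0)$ are the $u$-plane and the $v$-plane, i.e., $U(0)=0$.

\subsection{Three functions}
Consider the condition
\begin{equation}\label{N1}
U(E_1,E_2)=0 .\tag{N1}
\end{equation}
It says that the Legendrian planes $S(u,v,w)=\{(su,tv,w):s,t\in\R\}$, where $u,v\ne0$, are solutions. Equivalently, all functions $z=ax^2+by^2+c$ with small $c$ solve the equation near the origin.

\begin{lemma}\label{PQR}
Condition \eqref{N1} holds iff
\begin{equation}\label{U}
U=d_uP\wedge\eta+\xi\wedge d_vQ+R\,\xi\wedge\eta,\qquad P|_{u=0}=0,\quad Q|_{v=0}=0 .
\end{equation}
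The smooth functions $P,Q,R$ are uniquely determined by $U$.
\end{lemma}

\begin{proof}
Under \eqref{N1} we have
\begin{equation}\label{h}
E_1\kch U=h_1\eta,\qquad E_2\kch U=-h_2\xi,
\end{equation}
where $h_1|_{u=0}=0$ and $h_2|_{v=0}=0$. Formula \eqref{U} forces $E_1P=h_1$ and $E_2Q=h_2$. Thus $P=\int_0^1h_1(su,v,w)\,ds/s$, and similarly for $Q$. With this choice, $U-d_uP\wedge\eta-\xi\wedge d_vQ$ is annihilated by $E_1$ and $E_2$, so it is a smooth multiple of $\xi\wedge\eta$. The converse is clear.
\end{proof}

Written out, \eqref{U} is the equation \eqref{PDE}. We call it \emph{prenormal} if, in addition,
\begin{gather}
P,Q\in I,\tag{N2}\label{N2}\\
R(0,0,w)=0.\tag{N3}\label{N3}
\end{gather}
An element $\Psi$ of $G$, given by \eqref{G}, acts by
\begin{equation}\label{Gact}
(P,Q,R)\mapsto(P\circ\Psi,\;Q\circ\Psi,\;\delta\,R\circ\Psi),
\end{equation}
and so preserves prenormality.

We need one more transformation. Let $\Psi=(\sqrt{\rho'}\,u,\sqrt{\rho'}\,v,\rho(w))$, where $\rho=\rho(w)$, $\rho(0)=0$ and $\rho'>0$. Then $\Psi^*\theta=\rho'\theta$. Using $dw\equiv-\frac12(\xi+\eta)$ modulo $\theta$, we get
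\begin{align*}
\Psi^*(\omega_1-\omega_2)&\equiv\rho'(\omega_1-\omega_2)+\tfrac12\rho''\,\xi\wedge\eta,\\
\Psi^*(d_uP\wedge\eta)&\equiv\rho'\,d_u(P\circ\Psi)\wedge\eta-\tfrac14\rho''\,(h_1\circ\Psi)\,\xi\wedge\eta,
\end{align*}
and likewise for $\xi\wedge d_vQ$. Hence $\Psi$ preserves \eqref{N1} and \eqref{N2}. On the $w$-axis it acts by
\begin{equation}\label{Ract}
R\mapsto\rho'\,R\circ\Psi+\frac{\rho''}{2\rho'} .
\end{equation}

\subsection{Coordinate-wise description of the splitting}
Assume \eqref{N1}. Formula \eqref{U} gives $\det U=-h_1h_2$. Put $c_i=h_i/(1+\kappa)$. From \eqref{h} and $\kappa^2=1-h_1h_2$ we find
\begin{equation}\label{V}
V_1=E_1+c_1E_2\in\D^1,\qquad V_2=E_2+c_2E_1\in\D^2 .
\end{equation}
Let
$$
\varphi_1=V_1\kch d\theta=\xi+c_1\eta,\qquad\varphi_2=V_2\kch d\theta=\eta+c_2\xi,\qquad\nu_i=\varphi_i(T).
$$
By skew-orthogonality, $\varphi_2$ vanishes on $\D^1$ and $\varphi_1$ vanishes on $\D^2$. Therefore
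\begin{equation}\label{psi}
\psi_i:=\varphi_i-\nu_i\theta=d\theta(V_i,\Pi_i\,\cdot\,).
\end{equation}

\begin{lemma}\label{formulas}
Under \eqref{N1},
\begin{align}
(1-c_1c_2)\,\nu_2&=V_1(c_2)+2c_2-2c_1c_2,\label{nu}\\
\Lambda(V_1,V_2)&=V_1(\nu_2)-c_1\nu_2(2-\nu_2).\label{Lam}
\end{align}
Formula \eqref{nu} also holds with the indices $1$ and $2$ interchanged.
\end{lemma}

\begin{proof}
For sections $X,X'$ of $\D^1$ we have $[X,X']\equiv-d\theta(X,X')T$ modulo $\D^1$. Hence $d\varphi_2(X,X')=\nu_2\,d\theta(X,X')$. So the $1$-form
$$
V_1\kch(d\varphi_2-\nu_2\,d\theta)=\bigl(V_1(c_2)+2c_2-\nu_2\bigr)\xi+c_1(2-\nu_2)\eta
$$
vanishes on $\D^1$. The form $\varphi_2$ vanishes there too, while $\xi$ does not if $u\neq0$. The displayed form is thus equal to $c_1(2-\nu_2)\varphi_2$. Comparing the coefficients of $\xi$ gives \eqref{nu}. The same argument applies to $\D^2$.

It follows that $V_1\kch d\psi_2=c_1(2-\nu_2)\varphi_2-V_1(\nu_2)\theta$. Since $\psi_2$ vanishes on $V_1$ and on $T$, we have $\Lambda(V_1,V_2)=\psi_2([V_1,T])=-d\psi_2(V_1,T)$. This is \eqref{Lam}.
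\end{proof}

For $u,v\ne0$ consider also the planes $S_1(u)=\{(su,0,t)\}$ and $S_2(v)=\{(0,sv,t)\}$.

\begin{proposition}\label{planes}
\begin{enumerate}
\item Condition \eqref{N1} holds iff all planes $S(u,v,w)$ are $\Pi_1$-invariant.
\item Given \eqref{N1}, condition \eqref{N2} holds iff all planes $S_1(u)$ are $\Pi_1$-invariant and all planes $S_2(v)$ are $\Pi_2$-invariant. In this case the $w$-axis is tangent to $\D^3$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The tangent planes of a $\Pi_1$-invariant Legendrian surface are spanned by vectors of $\D^1$ and $\D^2$, so the surface is a solution. Conversely, under \eqref{N1} the fields \eqref{V} span the tangent spaces of $S(u,v,w)$ wherever $st\ne0$. Invariance at the other points follows by continuity.

(2) On $\{v=0\}$ we have $c_2=0$, $V_2=0$ and $V_1=E_1$. So $\nu_1=2c_1$ there, by Lemma~\ref{formulas}, and \eqref{psi} gives
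$$
d\theta(E_1,\Pi_1\partial_w)=-2c_1 .
$$
The planes $S_1(u)$ are $\Pi_1$-invariant iff $\Pi_1\partial_w$ is parallel to $E_1$ for $v=0$, $u\ne0$. This is therefore equivalent to $h_1|_{v=0}=0$, that is, to $P\in I$. The case of $Q$ is symmetric.

On the $w$-axis the vector $\Pi_1\partial_w\in\C$ is tangent to all planes $S_1(u)$, so it is zero. Likewise $\Pi_2\partial_w=0$ there.
\end{proof}

\subsection{The prenormal form}
A \emph{pencil} in $\D^i$ at $m$ is an immersion germ $\alpha:(\R^2,0)\to(M,m)$ whose curves $s\mapsto\alpha(su)$ are tangent to $\D^i$. For instance, $\alpha(u)=\exp(u^1F_1+u^2F_2)(m)$ is a pencil for any frame $F_1,F_2$ of $\D^i$.

\begin{theorem}\label{pre}
Let $\E$ be any hyperbolic Monge--Amp\`ere equation, and let $\alpha$ and $\beta$ be pencils at $m$ in $\D^1$ and $\D^2$. There is a contact chart at $m$ in which $\E$ is prenormal and the curves of $\alpha$ and $\beta$ are the rays of the $u$-plane and of the $v$-plane. Any two such charts differ by an element of $G$.
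\end{theorem}

\begin{proof}
\emph{Step 1. Construction of coordinates.}
Let $\gamma(w)$ be a regular curve tangent to $\D^3$ with $\gamma(0)=m$. For small $(u,w)$, let $\sigma$ be the $\Pi_1$-net with boundary curves $\alpha(su)$ and $\gamma(tw)$. Put $\alpha(u,w)=\sigma(1,1)$. By Lemma~\ref{net} this map is smooth, and uniqueness of nets gives $\sigma(s,t)=\alpha(su,tw)$. Hence $\alpha(u,0)=\alpha(u)$, $\alpha(0,w)=\gamma(w)$, the curves $s\mapsto\alpha(su,w)$ are tangent to $\D^1$, and $\Pi_1\partial_w\alpha=0$. Define $\beta(v,w)$ in the same way by means of $\Pi_2$-nets.

Now let $\sigma$ be the $\Pi_1$-net with boundary curves $\alpha(su,w)$ and $\beta(tv,w)$. Put $\Phi(u,v,w)=\sigma(1,1)$. Again $\Phi$ is smooth, and
$$
\sigma(s,t)=\Phi(su,tv,w),\quad \Phi(u,0,w)=\alpha(u,w),\quad\Phi(0,v,w)=\beta(v,w).
$$
Since $\sigma_s\in\D^1$ and $\sigma_t\in\D^2\oplus\D^3$, skew-orthogonality gives
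$$
\partial_s\,\theta(\sigma_t)=d\theta(\sigma_s,\sigma_t)=d\theta(\sigma_s,T)\,\theta(\sigma_t).
$$
At $s=0$ we have $\theta(\sigma_t)=0$. Therefore $\sigma_t\in\D^2$ everywhere.

The differential of $\Phi$ at $0$ maps the three coordinate subspaces onto $\D^1,\D^2,\D^3$. So $(u,v,w)$ are coordinates on $M$. In them $E_1\in\D^1$ and $E_2\in\D^2$. Moreover, $\Pi_1\partial_w=0$ on $\{v=0\}$ and $\Pi_2\partial_w=0$ on $\{u=0\}$. Thus all planes in Proposition~\ref{planes} have the invariance required there.

\emph{Step 2. Passage to a contact chart.}
The form $\Phi^*\theta$ annihilates $E_1$ and $E_2$. It is therefore proportional to $dw+\frac12a\,\xi+\frac12b\,\eta$, with smooth $a$ and $b$. As it is a contact form, $a(0)b(0)\ne0$. After reflections in the $u$-plane and the $v$-plane, if needed, we have $a,b>0$. Then $(\sqrt a\,u,\sqrt b\,v,w)$ is a contact chart. This change of coordinates maps each of the planes $S$, $S_1$, $S_2$, and each ray of the $u$- and $v$-planes, to itself. By Proposition~\ref{planes}, conditions \eqref{N1} and \eqref{N2} hold in the new chart. By \eqref{Ract}, we achieve \eqref{N3} by solving a second order ordinary differential equation for $\rho$. This does not move the rays either.

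\emph{Step 3. Uniqueness.}
Let $\Psi$ be an equivalence of two prenormal equations that fixes $0$ and takes the rays of the $u$- and $v$-planes to rays. Its differential at $0$ preserves the three coordinate subspaces and the conformal class of $d\theta|_\C$. So it belongs to $G$, and we may assume that it is the identity.

Call a map \emph{radial} if it has the form $(au,bv,\rho(w))$, where $a,b$ are smooth functions of $(u,v,w)$, $\rho(0)=0$, and $a(0)=b(0)=\rho'(0)=1$. Radial maps form a group.

Apply Step 1 to a prenormal equation, with data
\begin{equation}\label{data}
\alpha(u)=(a_0(u)u,0,0),\quad\beta(v)=(0,b_0(v)v,0),\quad\gamma(w)=(0,0,\rho(w)),
\end{equation}
where $a_0(0)=b_0(0)=\rho'(0)=1$. We claim that $\Phi$ is radial. By Proposition~\ref{planes} and Lemma~\ref{net}(3), $\alpha(u,w)\in S_1(u)$. On $S_1(u)$ we have $\theta=dw$. So the last coordinate is constant along $s\mapsto\alpha(su,w)$, and equals $\rho(w)$. The same holds for $\beta$. Hence both boundary curves of the final net lie in $S(u,v,\rho(w))$, and so does $\Phi(u,v,w)$. This proves the claim.

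Take the data \eqref{data} with $a_0=b_0=1$ and $\rho=w$ for the first equation. Their images under $\Psi$ are again of the form \eqref{data}, because $\Psi$ preserves each ray and the integral curve of $\D^3$ through $0$. Let $\Phi$ and $\Phi'$ be the resulting maps for the two equations. Since $\Psi$ takes nets to nets, $\Psi\circ\Phi=\Phi'$. Thus $\Psi=(au,bv,\rho(w))$ is radial. Now
$$
\Psi^*\theta=\rho'\,dw+\tfrac12a^2\xi+\tfrac12b^2\eta
$$
is proportional to $\theta$, so $a=b=\sqrt{\rho'}$. Finally, \eqref{Ract} and \eqref{N3} give $\rho''=0$. Hence $\Psi$ is the identity.
\end{proof}

\section{Nondegenerate equations}

For a nondegenerate equation the two pencils can be chosen canonically.

\subsection{Distinguished curves}
For $X\in\D^1$ and $Y\in\D^2$ the formulas
$$
\nabla_XY=\Pi_2[X,Y],\qquad\nabla_YX=\Pi_1[Y,X]
$$
define Bott-type partial connections, on $\D^2$ along $\D^1$ and on $\D^1$ along $\D^2$. A regular curve $\gamma$ tangent to $\D^1$ is \emph{distinguished} if the line spanned by $\square\gamma'$ is parallel along $\gamma$. A regular curve tangent to $\D^2$ is \emph{distinguished} if the line spanned by $\square^{-1}\gamma'$ is parallel. These notions are contact invariant. The curves of the first kind are the abnormal curves of $\D^1$ (cf.\ \cite{BH}), but we shall not use this.

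Let $F_1,F_2$ be a frame of $\D^1$, and write $\nabla_{F_i}\square F_j=\sum\Gamma^k_{ij}\square F_k$. Up to parametrization, the distinguished curves in $\D^1$ are the solutions of
$$
\gamma'=\sum a^iF_i,\qquad (a^k)'=-\sum\Gamma^k_{ij}a^ia^j .
$$
So exactly one of them leaves $m$ in each direction of $\D^1(m)$. As for ordinary geodesics, the map $a(0)\mapsto\gamma(1)$ is a pencil consisting of these curves. The same holds for $\D^2$, with the frame $\square F_i$ and the coefficients of $\nabla_{\square F_i}F_j$.

For a prenormal equation let $B(u,v)$ be the quadratic part of $Q$ at the origin. It is bilinear by \eqref{N2}. Consider the condition
\begin{equation}\label{N4}
B(u,v)=0\quad\Longrightarrow\quad \partial_tQ(u,tv,0)\big|_{t=0}=\partial_sQ(su,v,0)\big|_{s=0}=0.\tag{N4}
\end{equation}

\begin{proposition}\label{rays}
For a prenormal equation, $\Lambda=\frac32B$ at the origin. If $B$ is nondegenerate, then \eqref{N4} holds iff all rays of the $u$-plane and of the $v$-plane are distinguished.
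\end{proposition}

\begin{proof}
By \eqref{N2} we have $h_i\in I$. So $\kappa\equiv1$ and $c_i\equiv\frac12h_i$ modulo $I^2$. The fields $E_1,E_2$ preserve $I$ and $I^2$. Lemma~\ref{formulas} now gives $\nu_2\equiv\frac12(E_1+2)h_2$ and
\begin{equation}\label{key}
\Lambda(V_1,V_2)\equiv\tfrac12E_1(E_1+2)E_2Q\pmod{I^2}.
\end{equation}

Fix $u,v\ne0$ and restrict everything to the plane $S(u,v,0)$, with coordinates $s,t$. There the $c_i$ are divisible by $st$. Hence
$$
X=V_1/s=\partial_s+(c_1/s)\,t\partial_t,\qquad Y=V_2/t=\partial_t+(c_2/t)\,s\partial_s
$$
are smooth nonvanishing sections of $\D^1$ and $\D^2$ along this plane. Their bracket is tangent to the plane, so it is a combination of $X$ and $Y$. Consequently, $Y$ spans a parallel line along the ray $t=0$, and $X$ spans a parallel line along the ray $s=0$.

Write $Q(su,tv,0)=st\,\chi(s,t)$. By \eqref{key},
\begin{equation}\label{key2}
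\Lambda(X,Y)=\tfrac12(s\partial_s+1)(s\partial_s+3)(t\partial_t+1)\chi+O(st).
\end{equation}
At the origin $X=(u,0,0)$, $Y=(0,v,0)$ and $\chi=B(u,v)$. This proves the first assertion.

Note that $\Lambda(X,Y)=0$ iff $Y$ is proportional to $\square X$. Choose $u,v$ with $B(u,v)=0$, so that this holds at the origin. Then the ray through $u$ is distinguished iff $\Lambda(X,Y)=0$ for $t=0$. The ray through $v$ is distinguished iff $\Lambda(X,Y)=0$ for $s=0$. By \eqref{key2} these conditions are
$$
(s\partial_s+1)(s\partial_s+3)\chi(s,0)=0,\qquad(t\partial_t+1)\chi(0,t)=0 .
$$
Nonzero solutions of these Euler equations are unbounded at $0$. So the conditions mean $\chi(s,0)=0$ and $\chi(0,t)=0$, which is \eqref{N4}.
\end{proof}

\subsection{The normal form}
A prenormal equation with nondegenerate $B$ that satisfies \eqref{N4} will be called \emph{normal}. The group $G$ preserves normality. It replaces $B$ by $B(g_1\cdot,g_2\cdot)$ and multiplies $\det B$ by $\delta^2$. Taking $\delta=|\det B|^{-1/2}$ and $g_2=\sqrt\delta\cdot 1$, we can choose $g_1$ so that $B$ becomes
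$$
B_\eps=xq-\eps\,py,\qquad\eps=\operatorname{sign}\det B .
$$
The stabilizer $H_\eps\subset G$ of $B_\eps$ consists of the maps
\begin{equation}\label{H}
(u,v,w)\mapsto(gu,\;\delta J gJ v,\;\delta w),\qquad\delta=\det g=\pm1,\quad J=\operatorname{diag}(\eps,1).
\end{equation}
It is isomorphic to $SL_2^\pm$. For $B=B_\eps$, condition \eqref{N4} becomes
\begin{equation}\label{N4e}
(xQ_y+\eps pQ_q)\big|_{v=0,\,w=0}=0,\qquad(yQ_x+\eps qQ_p)\big|_{u=0,\,w=0}=0 .
\end{equation}

\begin{theorem}\label{main}
Let $\E$ be a smooth (respectively, analytic) hyperbolic Monge--Amp\`ere equation whose distribution $\D^1$ has growth $(2,3,5)$ at $m$.
\begin{enumerate}
\item In a suitable smooth (respectively, analytic) contact chart at $m$, the equation has the form \eqref{PDE}, where
\begin{itemize}
\item $P$ and $Q$ vanish for $x=p=0$ and for $y=q=0$;
\item $R$ vanishes for $x=p=y=q=0$;
\item $Q$ has quadratic part $xq-\eps py$, $\eps=\pm1$, and satisfies \eqref{N4e}.
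\end{itemize}
\item Every triple $(P,Q,R)$ with these properties defines a nondegenerate hyperbolic equation near the origin.
\item Two such equations can be equivalent at the origin only if they have the same $\eps$. Every equivalence between them that fixes the origin is one of the linear maps \eqref{H}, acting by \eqref{Gact}.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Theorem~\ref{pre} to the two pencils of distinguished curves at $m$. By Proposition~\ref{rays} the resulting equation is normal. An element of $G$ then reduces $B$ to $B_\eps$. This proves (1). Assertion (2) follows from $U(0)=0$ and $\Lambda=\frac32B$ at the origin.

An equivalence takes distinguished curves to distinguished curves. By Proposition~\ref{rays}, an equivalence of normal equations therefore takes rays to rays. By Theorem~\ref{pre} it belongs to $G$. It then preserves the sign of $\det B$ and lies in $H_\eps$.
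\end{proof}

\begin{remark}\label{param}
The normal chart was obtained by solving ordinary differential equations and Goursat problems, by division, and by inverting diffeomorphisms. So it can be chosen to depend smoothly on any parameters on which $\E$ depends smoothly.
\end{remark}

\section{Differential invariants on $J^k$}

Let $J^k$ be the manifold of $k$-jets of marked hyperbolic equations. It is a double cover of the manifold $J^k\pi$ of \cite{MVY}. A prenormal $U$ has zero $1$-jet at the origin, so all jets of order $k\le1$ are equivalent. From now on $k\ge2$. Nondegeneracy is an open dense condition on the $2$-jet.

The normalizing transformation involves more than $k$ derivatives of the equation, so Theorem~\ref{main} does not by itself classify $k$-jets. We must show that the $k$-jet of the normal form depends only on the $k$-jet of the equation.

\subsection{Jets of normal equations}
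Let $\mathcal U^k$ be the vector space of $k$-jets at $0$ of matrix functions $U$. Let $\N^k\subset\mathcal U^k$ consist of the jets of normal equations, with arbitrary nondegenerate $B$. The terms of degree $d$ in $U$ correspond to those of degree $d$ in $P,Q$ and of degree $d-2$ in $R$. The monomials in $I$ are counted, by degree, by the series
$$
\iota(\zeta)=\frac1{(1-\zeta)^5}-\frac2{(1-\zeta)^3}+\frac1{1-\zeta}=\frac{\zeta^2(2-\zeta)^2}{(1-\zeta)^5}.
$$

Condition \eqref{N4} is empty in degree $2$. In degree $d\ge3$ it says that two binary forms of degree $d$ vanish; see \eqref{N4e}. These forms involve disjoint sets of coefficients of $Q$, and each of them can be arbitrary. So \eqref{N4} amounts to $2(d+1)$ independent linear equations. Thus $\N^k$ is a vector bundle over the set of nondegenerate $B$. Its dimension $n_k$ is the sum of the coefficients of $1,\zeta,\dots,\zeta^k$ in
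\begin{equation}\label{n}
n(\zeta)=2\iota(\zeta)+\frac{\zeta^2}{(1-\zeta)^5}-\frac{\zeta^2}{1-\zeta}-2\sum_{d\ge3}(d+1)\zeta^d .
\end{equation}

\subsection{The action of contact vector fields}
Write $\xi=\sum\xi_i\,du^i$ and $\eta=\sum\eta_j\,dv^j$. The commuting pairs of fields $X_i=\partial_{u^i}-\frac12\xi_i\partial_w$ and $Y_j=\partial_{v^j}-\frac12\eta_j\partial_w$, $[X_i,Y_j]=0$, together span $\C$. The contact field $Z_f$ with generating function $f=\theta(Z_f)$ satisfies
$$
Z_f\kch(\omega_1-\omega_2)=-\sum X_i(f)\,du^i+\sum Y_j(f)\,dv^j .
$$
Hence, modulo $\theta$,
$$
L_{Z_f}(\omega_1-\omega_2)\equiv f_w(\omega_1-\omega_2)+2\sum X_iY_j(f)\,du^i\wedge dv^j .
$$
After returning to the representative \eqref{Omega}, we see that $Z_f$ varies $U$ by
\begin{equation}\label{var}
(\ell_Uf)_{ij}=2X_iY_j(f)+Z_f(U_{ij})+\cdots .
\end{equation}
Each omitted term contains an entry of $U$ and a derivative of $f$ of order at most two.

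The field $Z_f$ vanishes at $0$ iff the Taylor series of $f$ does not contain $1$, $u^i$, $v^j$. Such functions form a direct sum $\mathfrak g\oplus\mathfrak p$. Here $\mathfrak g=\langle w,u^iu^j,v^iv^j\rangle$ generates the Lie algebra of $G$, and $\mathfrak p$ consists of the functions whose series do not contain these seven monomials either. If $Z_f$ has zero $1$-jet at $0$, then $f\in\mathfrak p$.

\begin{proposition}\label{transv}
For every normal $U$,
$$
\mathcal U^k=T_{j^kU}\N^k\oplus\{j^k\ell_Uf:f\in\mathfrak p\}.
$$
\end{proposition}

\begin{proof}
Let $W$ be any matrix function. For small $\tau$ the equation $U+\tau W$ is nondegenerate. By Remark~\ref{param} it equals $\Psi_\tau^*N_\tau$, where $N_\tau$ is normal, $\Psi_\tau(0)=0$, and both depend smoothly on $\tau$. Since $\Psi_0\in G$, we may assume that $\Psi_0$ is the identity. Differentiating at $\tau=0$ gives $W=\dot N_0+\ell_Uf$ with $f\in\mathfrak g\oplus\mathfrak p$. The jets $j^k\ell_U\mathfrak g$ are tangent to $\N^k$. So the two spaces in the statement span $\mathcal U^k$.

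It remains to bound the dimension of the second space. Define the \emph{level} of a monomial of degree $d$ in $\mathfrak p$ to be
\begin{itemize}
\item $d-2$, if it contains both $u$ and $v$;
\item $d-1$, if it contains $w$ and exactly one of $u$, $v$;
\item $d$, if it contains only $u$, only $v$, or only $w$.
\end{itemize}
For such a monomial $f$,
$$
X_iY_j(f)=f_{u^iv^j}-\tfrac12\eta_jf_{u^iw}-\tfrac12\xi_if_{v^jw}+\tfrac14\xi_i\eta_jf_{ww}
$$
contains no terms of degree lower than the level of $f$. Since $U$ has zero $1$-jet, the other terms in \eqref{var} contain nothing of degree lower than $d$. So $j^k\ell_Uf$ depends only on the coefficients of monomials of level at most $k$.

The monomials in $\mathfrak p$ are counted, by level, by the series
$$
l(\zeta)=\frac{\iota(\zeta)}{\zeta^2}+2\Bigl(\frac1{(1-\zeta)^3}-\frac1{1-\zeta}\Bigr)+\frac{\zeta^2}{1-\zeta}+2\sum_{d\ge3}(d+1)\zeta^d .
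$$
Put $e=\zeta(2-\zeta)$, so that $(1-\zeta)^2=1-e$. Then
$$
(1-\zeta)^5\bigl(n(\zeta)+l(\zeta)\bigr)=2e^2+\zeta^2+(2-\zeta)^2+2e(1-e)=4 .
$$
The series $4(1-\zeta)^{-5}$ counts the Taylor coefficients of $U$. Hence the dimensions of the two spaces add up to at most $\dim\mathcal U^k$, and the sum is direct.
\end{proof}

\begin{theorem}\label{jets}
Let $k\ge2$. Every nondegenerate $k$-jet is contact equivalent to a point of $\N^k$. Two points of $\N^k$ are contact equivalent iff they lie in one $G$-orbit. The codimension of the contact orbit in $J^k$ equals the codimension of this $G$-orbit in $\N^k$.
\end{theorem}

\begin{proof}
The first assertion follows from Theorem~\ref{main}. For the second we use the homotopy method. Let $U,U'$ be normal, and let $j^k(\Psi^*U')=j^kU$ for a contact transformation $\Psi$ fixing $0$. The equations
$$
U_\tau=U+\tau(\Psi^*U'-U),\qquad0\le\tau\le1,
$$
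have the same $k$-jet at $0$. So they are nondegenerate, and their spaces $\D^i(0)$ are the coordinate subspaces. The differential at $0$ of a normal chart for $U_\tau$ thus belongs to $G$. Consequently there is a unique normal chart $\Psi_\tau$ whose differential at $0$ is the identity, and it depends smoothly on $\tau$.

Write $U_\tau=\Psi_\tau^*N_\tau$. Differentiation gives
$$
\dot N_\tau=W_\tau+\ell_{N_\tau}f_\tau,\qquad f_\tau\in\mathfrak p .
$$
Here $W_\tau$ is the image of $\dot U_\tau$ under $\Psi_\tau$, so $j^kW_\tau=0$. The jet $j^k\dot N_\tau$ therefore lies in both summands of Proposition~\ref{transv}, and is zero. Hence $j^kN_1=j^kN_0=j^kU$. Finally, $N_1$ and $U'$ are equivalent normal equations, so they differ by an element of $G$.

The contact pseudogroup is transitive on $M$, so codimensions may be computed in the fibre over $0$. There the tangent space to the orbit is $j^k\ell_U\mathfrak g\oplus j^k\ell_U\mathfrak p$. Proposition~\ref{transv} gives the last assertion.
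\end{proof}

Fixing $B=B_\eps$ replaces $G$ by $H_\eps$. By \eqref{Gact} and \eqref{H}, the Taylor coefficients of $P,Q,R$ then transform under $SL_2$ as tensor products of binary forms. The classification of nondegenerate jets, singular orbits included, is thus reduced to that of finite collections of binary forms.

\subsection{Independent invariants of all orders}
Let $B=B_\eps$. Write the quadratic part of $P$ as $B_\eps(Ku,v)$, with a $2\times2$ matrix $K$. The map \eqref{H} replaces $K$ by $g^{-1}Kg$. So nondegenerate $2$-jets are classified by $\eps$ and the conjugacy class of $K$. By Proposition~\ref{rays} and its symmetric counterpart for $P$, the invariants $I^1,I^2$ of \cite{MVY} are constant multiples of $\tr K/\det K$ and $\tr K$.

For $k\ge3$ put
$$
\varrho=(R_xR_q-\eps R_pR_y)(0).
$$
Write the linear part of $R$ as $r_1(u)+r_2(Jv)$. The map \eqref{H} replaces the covectors $r_1,r_2$ by $\delta\,r_1\circ g$ and $r_2\circ g$. So their determinant $\varrho$ is an invariant of order three. If $\varrho\ne0$, then for each $\delta=\pm1$ exactly one $g$ makes the linear part of $R$ equal to $x+\varrho q$. The two resulting normal forms differ by the involution
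\begin{equation}\label{inv}
(x,y,z,p,q)\mapsto(-x,y,-z,p,-q),
\end{equation}
which can change only the signs of Taylor coefficients.

\begin{corollary}\label{count}
Let $k\ge3$. On the open dense set $\varrho\ne0$, normalize the linear part of $R$ to be $x+\varrho q$. Take the Taylor coefficients of $P,Q$ up to degree $k$ and of $R$ up to degree $k-2$. They are subject to no relations other than this normalization and those of Theorem~\ref{main}(1). Together with $\eps$, and up to the involution \eqref{inv}, they form a complete system of invariants of order $\le k$. The number of functionally independent invariants of order $\le k$ is
$$
s_k=2\binom{k+5}5+\binom{k+3}5-4\binom{k+3}3-k^2-2k+6 .
$$
With $s_0=s_1=0$ and $s_2=2$, the Poincar\'e function is
$$
\sum_{k\ge1}(s_k-s_{k-1})\zeta^k=\frac{\zeta^2(2+17\zeta-29\zeta^2+12\zeta^3+5\zeta^4-5\zeta^5+\zeta^6)}{(1-\zeta)^5}.
$$
\end{corollary}

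\begin{proof}
By Theorem~\ref{jets} and Remark~\ref{param}, the coefficients are locally smooth functions on $J^k$ that separate orbits in the stated sense. By Theorem~\ref{main}(2), every admissible set of values occurs. For $\varrho\neq0$ the stabilizer in $G$ is finite, so $s_k=n_k-7$. Also $n_2=8$ and $s_2=2$. Summing the coefficients of \eqref{n} gives the formula for $s_k$, and the Poincar\'e function is $n(\zeta)-6\zeta^2-\zeta^3$.
\end{proof}

Thus $s_3=29$, in agreement with \cite{MVY}, while $s_4=115$ and $s_5=307$. The same numbers hold for elliptic equations. Indeed, the lifted contact fields span an analytic distribution on the connected manifold of $k$-jets of all Monge--Amp\`ere equations, and it has maximal rank on an open dense set.

\section{The equivalence problem}

We now collect the consequences for germs of equations. To compare unmarked equations, one fixes a nondegenerate marking of the first and tries both markings of the second.

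\begin{theorem}\label{equiv}
Let $\E$ and $\E'$ be nondegenerate at $m$ and $m'$.
\begin{enumerate}
\item The germs $(\E,m)$ and $(\E',m')$ are contact equivalent iff they have the same $\eps$ and their triples $(P,Q,R)$ lie in one $H_\eps$-orbit.
\item If both equations are analytic and their $k$-jets are equivalent for every $k$, then the germs are analytically equivalent. Every $C^\infty$ equivalence between them is analytic.
\item In a normal chart, the symmetries of $\E$ fixing $m$ are linear and form the stabilizer of $(P,Q,R)$ in $H_\eps$. The Lie algebra of infinitesimal contact symmetries has dimension at most $8$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assertion (1) restates Theorem~\ref{main}.

For (2), choose analytic normal forms $U,U'$. By Theorem~\ref{jets}, the elements of $H_\eps$ taking $j^kU$ to $j^kU'$ form a nonempty real algebraic set. These sets decrease with $k$, so they stabilize. A common element takes the Taylor series of $U$ to that of $U'$, and hence takes $U$ to $U'$. Any $C^\infty$ equivalence is linear in these analytic charts, by Theorem~\ref{main}(3).

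The first statement of (3) is Theorem~\ref{main}(3) with $\E'=\E$. The flow of an infinitesimal symmetry vanishing at $m$ therefore lies in $H_\eps$. Such symmetries form a subalgebra of dimension at most $3$ and of codimension at most $5$.
\end{proof}

\section{Examples}

The examples below have infinitesimal symmetries, so the equivalence theorem of \cite{MVY} does not apply to them.

\begin{example}
Take $Q=xq-py$, $P=Q(Ku,v)$ and $R=0$, with a constant matrix $K$. This equation is normal and admits the symmetry $\partial_z$. It is generic in the sense of \cite{MVY} iff $\det K\neq0$. By Theorem~\ref{equiv}, two such marked germs at the origin are equivalent iff their matrices are similar. For $K=\lambda\cdot1$ we get the family
\begin{multline*}
(x^2-\lambda y^2)(z_{xx}z_{yy}-z_{xy}^2)+(\lambda yz_y-xz_x)(z_{xx}+z_{yy})\\
+2z_{xy}+z_x^2-\lambda z_y^2=0,
\end{multline*}
whose members have the whole of $H_1$ as isotropy group. If $K$ is a Jordan block with eigenvalue $\lambda\neq0$, the invariants $I^1,I^2$ take the same values at the origin as for $K=\lambda\cdot1$. The isotropy group, however, is one-dimensional.
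\end{example}

\begin{example}
Take $P=Q=xq-py$ and $R=(xq-py)\,e^{-1/w^2}$. This $C^\infty$ equation is normal and is invariant under the connected component of $H_1$. It has the same infinite jet at the origin as the equation with $R=0$. By Theorem~\ref{equiv}(1) the two germs are not equivalent. So the smooth normal form distinguishes equations on which all differential invariants agree at the point.
\end{example}

\begin{example}
Put $F=z-xz_x-yz_y$. Tzitzeica's equation \cite{Tz}
$$
z_{xx}z_{yy}-z_{xy}^2+F^4=0
$$
is invariant under the linear action of $SL_3(\R)$ on $(x,y,z)$. In the coordinates $x,y,z,p,q$, one characteristic distribution is spanned by
$$
A_1=\partial_x+p\partial_z-F^2\partial_q,\qquad A_2=\partial_y+q\partial_z+F^2\partial_p .
$$
We have $[A_1,A_2]=-2F^2A_3$, where $A_3=\partial_z-yF\partial_p+xF\partial_q$. At the point $x=y=p=q=0$, $z=1$, we find $[A_1,A_3]=3\partial_q$ and $[A_2,A_3]=-3\partial_p$. The equation is thus nondegenerate there, and the bound $8$ in Theorem~\ref{equiv}(3) is attained.
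\end{example}

\end{document}
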